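\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Db}{\mathcal D^b}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}

\title{Derived equivalences of surface algebras via the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amiot and Grimeland proved that the weight of a cut, taken up to homeomorphism
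of the marked surface, is a complete derived invariant for surface algebras. We
give a short proof of their theorem. An eigenspace argument lifts every tilting
complex to the universal cover. There the category is of type $A$, tilting
objects are noncrossing trees, and the weight is the obstruction for such a tree
to descend to a tilting complex. The proof uses no cluster categories,
mutations, Fukaya categories, or classification of strings and bands.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the classification of surface algebras up to
derived equivalence. The algebras are due to David-Roesler and Schiffler
\cite{DS}, and the classification is due to Amiot and Grimeland \cite{AG}.

Consider a compact oriented surface $S$ with a set $M$ of marked points on its
boundary. A triangulation $\Delta$ of $(S,M)$ has a Jacobian algebra
\cite{ABCP}. An admissible cut $d$ selects one angle in each internal triangle
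and so grades this algebra. The part of degree zero is the surface algebra
$\Lambda(\Delta,d)$. A simple closed curve receives an integer by counting, with
signs, the selected angles through which it passes. Doing this for a system
$\epsilon$ of simple closed curves generating $\pi_1(S)$ gives the weight
$w^\epsilon(\Delta,d)$.

\begin{theorem*}[Amiot--Grimeland]
Suppose that $S$ is not a disc. Two surface algebras $\Lambda(\Delta,d)$ and
$\Lambda(\Delta',d')$ of $(S,M)$ are derived equivalent if and only if
$w^\epsilon(\Delta,d)=w^{\Phi(\epsilon)}(\Delta',d')$ for some orientation
preserving homeomorphism $\Phi$ of $(S,M)$.
\end{theorem*}

The proof in \cite{AG} relies on generalized cluster categories \cite{Am}, on
the classification of their cluster-tilting objects for a surface \cite{BZ}, and
on graded mutation \cite{AO}. Amiot, Plamondon and Schroll \cite{APS} and Opper
\cite{Opp} later classified all gentle algebras, and \cite[Section 8]{APS}
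relates that result to the theorem above. Both proofs use the geometric model of
\cite{OPS}, which rests on the classification of all indecomposable complexes
\cite{BM} and of the morphisms between them \cite{ALP}. The sufficiency of the
condition can also be obtained from Fukaya categories \cite{HKK,LP}.

We use none of these results. Our algebraic inputs are derived Morita theory and
the derived category of a linearly oriented quiver of type $A$. A complex
without self-extensions lifts to the universal cover, where the only
indecomposable objects are two-term complexes attached to chords of a disc. A
tilting family there is a noncrossing tree of chords, and the degrees of its
terms form a height function on the tree. The weight records how deck
transformations move this function. Both implications of the theorem follow
from this one description.

Several ingredients have precedents. Paquette, Prasad and Wehlau
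\cite[Theorem D]{PPW} lift rigid modules along coverings with free group, and
Lemma~\ref{lift} is an analogue for complexes. Coverings of tilting complexes
were studied by Le Meur \cite{LM}, and their descent by Asashiba \cite{Asa}.
Noncrossing trees in type $A$ are due to Araya \cite{Ara}; see also \cite{BGM}.
Our spines are the ribbon graphs of \cite{OPS}, and our weight function plays
the role of the winding number of \cite{LP,APS,Opp}. The universal cover of the
surface is also used in \cite{HKK,OPS}. Opening a cut follows \cite{DS}, and the
count in Proposition~\ref{open}(c) corresponds to the formula for the
Avella-Alaminos--Geiss invariant in \cite{AG}. The determinant argument in
Lemma~\ref{iso} also appears in \cite[Lemma 6.8]{CX}. Everything we need of this
kind is proved below.

Section~\ref{top} contains the topology and expresses the weight through height
functions. Section~\ref{alg} describes the tilting complexes, and the theorem is
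deduced in Subsection~\ref{final}.

\section{Surfaces, spines and weights}\label{top}

We recall surface algebras in Subsection~\ref{sa}. Subsections~\ref{sp}
and~\ref{he} attach an algebra and a weight function to a spine of the surface,
and Subsection~\ref{op} turns a cut triangulation into a spine.

Throughout, $k$ is an algebraically closed field, and equivalences are
$k$-linear triangle equivalences. A bound quiver algebra is viewed as a
$k$-category whose objects are the vertices. Modules are contravariant, so
$\Hom(P_i,P_j)$ is spanned by the paths from $i$ to $j$. The surface $S$ is
compact, connected and oriented, has nonempty boundary, and is not a disc.

\subsection{Surface algebras}\label{sa}

Let $M\subset\partial S$ be a finite set meeting every boundary component, and
let $\Delta$ be an ideal triangulation of $(S,M)$. Each triangle has one, two or
three arcs among its sides, and is \emph{internal} in the last case. The quiver
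of $\Delta$ has the arcs as vertices. Its arrows are the angles between two
arcs, oriented counterclockwise around the marked point. (The other convention
amounts to reversing the orientation of $S$, which does not affect the theorem.)
The relations of the \emph{Jacobian algebra} are the products of two consecutive
arrows of an internal triangle.

An \emph{admissible cut} $d$ gives degree $1$ to exactly one angle of each
internal triangle, called its \emph{cut angle}, and degree $0$ to all other
arrows. The \emph{surface algebra} $\Lambda(\Delta,d)$ is the degree zero part
of the Jacobian algebra.

Draw an oriented simple closed curve $\gamma$ transversally to $\Delta$, so that
it never leaves a triangle through the side by which it entered. Each passage
through a triangle then runs along or against an arrow, according as the vertex
of the corresponding angle is on the left or on the right. Put
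\[
d(\bar\gamma)=\#\{\text{cut angles passed on the left}\}
-\#\{\text{cut angles passed on the right}\},
\]
counting with multiplicity. For a system $\epsilon$ of such curves generating
$\pi_1(S)$, the \emph{weight} is
$w^\epsilon(\Delta,d)=(d(\bar\gamma))_{\gamma\in\epsilon}$.

\subsection{Spines and quivers}\label{sp}

\begin{definition}
A \emph{spine} of $S$ is a finite embedded graph $\Gamma\subset S$, with vertex
set $\Gamma\cap\partial S$, whose inclusion is a homotopy equivalence.
\end{definition}

The half-edges at each vertex are linearly ordered counterclockwise. Let
$Q(\Gamma)$ be the quiver whose vertices are the edges of $\Gamma$, with one
arrow leading from each half-edge to its successor, if there is one. Define
$A(\Gamma)$ by declaring a path of length two to be zero when its arrows use
different halves of the middle edge. The nonzero paths are thus those that turn
around a single vertex of $\Gamma$.

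\begin{lemma}\label{iso}
If the categories $A(\Gamma)$ and $A(\Gamma')$ are isomorphic, then some
orientation preserving homeomorphism of $S$ takes $\Gamma$ to $\Gamma'$.
\end{lemma}

\begin{proof}
The isomorphism induces an invertible matrix on
$\operatorname{rad}/\operatorname{rad}^2$. A nonzero term of its determinant
gives an isomorphism of quivers $a\mapsto a'$ such that $a'$ occurs in the image
of $a$. If $a'b'\neq0$, then this path occurs in the image of $ab$, so
$ab\neq0$. The converse follows, because both algebras have the same number of
nonzero paths of length two. Hence the bound quivers are isomorphic.

Two arrows at an edge use the same half of it exactly when one enters, the other
leaves, and their product is nonzero. So the bound quiver determines the
half-edges and the successor relation, and we get an isomorphism
$\Gamma\to\Gamma'$ preserving the orders at the vertices. Now cut $S$ along
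$\Gamma$. Since $H_*(S,\Gamma)=0$, each piece is a disc with exactly one side on
$\partial S$, or a collar of a boundary circle. The edges around each piece are
read off from the orders, so the isomorphism extends piece by piece.
\end{proof}

\subsection{Heights and weights}\label{he}

Give $S$ a hyperbolic metric with strictly convex boundary. In the Klein model
the universal cover $\wt S$ is then a convex set, whose closure is a disc. The
circle bounding this disc consists of $\partial\wt S$ and of the \emph{ends} of
$\wt S$. The free group $G=\pi_1(S)$ acts on the circle, preserving the cyclic
order, and acts freely on $\partial\wt S$. Each $g\neq1$ fixes a repelling and
an attracting end.

A \emph{chord} is a pair of distinct points of $\partial\wt S$. Two chords
\emph{cross} if their endpoints are distinct and alternate on the circle. The
preimage $\wt\Gamma$ of a spine is a $G$-invariant tree of noncrossing chords.
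At a vertex $z$, the edge $\{z,u\}$ precedes $\{z,v\}$ when $z,u,v$ are in
counterclockwise order.

Conversely, let $\Theta$ be a $G$-invariant tree of noncrossing chords with
finitely many orbits of edges. Drawing the chords as straight segments embeds
$\Theta$ equivariantly in $\wt S$, with only its vertices on the boundary. As
$\Theta$ is contractible, $\Theta/G$ is a spine.

An end $\xi$ orders $\partial\wt S$ linearly, by going counterclockwise from
$\xi$. A \emph{height function} on a tree of chords, relative to $\xi$, is an
integer valued function $h$ on the vertices such that
\[
h(y)=h(x)+1\qquad\text{for every edge $\{x,y\}$ with $x<y$.}
\]
It exists and is unique up to an additive constant.

\begin{definition}
Let $\Theta$ be a $G$-invariant tree of chords and let $1\neq g\in G$. Take a
height function $h$ relative to the repelling end of $g$. Since $g$ preserves
the order, $h\circ g$ is also a height function. So
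\[
w_\Theta(g)=h(gx)-h(x)
\]
does not depend on the vertex $x$. Put $w_\Theta(1)=0$, and write
$w_\Gamma=w_{\wt\Gamma}$ for a spine $\Gamma$.
\end{definition}

The definition involves only the cyclic order and the action of $G$. Hence
$w_\Gamma$ is a function of free homotopy classes of oriented closed curves, and
$w_{\Phi(\Gamma)}(\Phi(\gamma))=w_\Gamma(\gamma)$ for every orientation
preserving homeomorphism $\Phi$.

\begin{lemma}\label{diff}
Let $\Gamma$ and $\Gamma'$ be spines.
\begin{enumerate}
\item[(a)] Suppose that they have the same vertices. Let $h,h'$ be height
functions on $\wt\Gamma,\wt\Gamma'$ relative to one and the same end, and put
$f=h-h'$. Then $f(gx)-f(x)=w_\Gamma(g)-w_{\Gamma'}(g)$ for all $g$ and $x$.
\item[(b)] In all cases, $w_\Gamma-w_{\Gamma'}:G\to\mathbb Z$ is a homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) for any two invariant trees with the same vertices. Changing the
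end $\xi$ moves an initial segment $U$ of the order to the top. Adding $2$ on
$U$ turns old height functions into new ones, so up to a constant $f$ does not
depend on $\xi$. Now $h\circ g$ and $h'\circ g$ are height functions relative to
$g^{-1}\xi$. Therefore $f\circ g-f$ is a constant, independent of $\xi$. Taking
for $\xi$ the repelling end of $g$ gives (a).

The formula in (a) is additive in $g$. This proves (b), because we can equalize
the vertex sets by attaching the missing vertices to each tree as leaves,
equivariantly. Doing so changes neither weight function.
\end{proof}

\subsection{Opening a cut}\label{op}

For a boundary component $B$, let $c_B$ be the curve parallel to $B$ that has
$B$ on its left.

\begin{proposition}\label{open}
For each triangulation $\Delta$ with an admissible cut $d$, there is a spine
$\Gamma$, with vertex set $V$, such that
\begin{enumerate}
\item[(a)] $A(\Gamma)\cong\Lambda(\Delta,d)$;
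\item[(b)] $w_\Gamma(\gamma)=d(\bar\gamma)$ for every oriented simple closed
curve $\gamma$;
\item[(c)] $w_\Gamma(c_B)=|V\cap B|-|M\cap B|$ for every boundary component $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
At each marked point, the cut angles divide the incident half-arcs into groups.
Slide the groups apart along $\partial S$, so that each cut angle opens into a
boundary interval. Let $\Gamma$ be the graph formed by the resulting arcs;
marked points that meet no arc are forgotten. A triangle with $s$ arcs among its
sides becomes a polygon bounded by $s$ edges and one interval of $\partial S$.
Each polygon collapses onto its edges, so $\Gamma$ is a spine.

(a) The relations of the Jacobian algebra are exactly the paths that enter an
arc at one end and leave it at the other. So its nonzero paths turn around a
single marked point. Those of degree zero avoid the cut angles, and these are
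the nonzero paths of $A(\Gamma)$.

(b) We may assume that $\gamma$ is not contractible. A lift of $\gamma$ runs
from the repelling to the attracting end of an element $g$ representing
$\gamma$. It crosses a sequence of edges $\{r_j,l_j\}$, with $r_j$ on its right
and $l_j$ on its left, and $g$ shifts this sequence by one period $m$. Relative
to the repelling end we have
\[
r_j\leq r_{j+1}<l_{j+1}\leq l_j,\qquad\text{so that}\qquad h(l_j)=h(r_j)+1.
\]
There are three possibilities for the angle between two successive edges.
\begin{itemize}
\item It is not cut. The edges share a vertex, so $h(r_{j+1})=h(r_j)$.
\item It is cut and lies on the left. The third side of the triangle is the edge
$\{r_j,r_{j+1}\}$, so $h(r_{j+1})=h(r_j)+1$.
\item It is cut and lies on the right. The third side is $\{l_{j+1},l_j\}$, so
$h(l_{j+1})=h(l_j)-1$ and $h(r_{j+1})=h(r_j)-1$.
\end{itemize}
The first two cases look as follows, with the boundary interval drawn thick.
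\[
\begin{tikzpicture}[>=stealth,font=\small]
\draw (2.4,0.2) node[right]{$r_j$}--(0,1) node[left]{$l_j=l_{j+1}$}
  --(2.4,1.8) node[right]{$r_{j+1}$};
\draw[dotted] (2.4,0.2)--(2.4,1.8);
\draw[->,dashed] (1.3,0)--(1.3,2.1);
\begin{scope}[xshift=6cm]
\draw (0,0.6) node[left]{$l_j$}--(2.4,0.2) node[right]{$r_j$}
  --(2.4,1.8) node[right]{$r_{j+1}$}--(0,1.4) node[left]{$l_{j+1}$};
\draw[line width=2pt] (0,0.6)--(0,1.4);
\draw[->,dashed] (1.3,0)--(1.3,2.1);
\end{scope}
\end{tikzpicture}
\]
Summing over a period gives $w_\Gamma(g)=h(r_m)-h(r_0)=d(\bar\gamma)$.

(c) Let $g$ represent $c_B$ and preserve a lift $\wt B$ of $B$, and again use
its repelling end. Let $x,x'$ be vertices that are successive on $\wt B$ in the
direction of $c_B$; then $x'<x$. The polygon on the interval between them has
vertices $x=x_0,x_1,\dots,x_s=x'$, in counterclockwise order. The cyclic
sequence $x_0,\dots,x_s,x_0$ descends exactly once, and not at its last step.
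Hence
\[
h(x')-h(x)=(s-1)-1=1-(3-s).
\]
Here $3-s$ is the number of boundary segments of $(S,M)$ in the original
triangle. Summing over the $|V\cap B|$ intervals of $B$ gives (c).
\end{proof}

\section{Tilting complexes and the derived invariant}\label{alg}

Subsection~\ref{mor} states the general results that we quote. We treat type $A$
in Subsection~\ref{typeA} and lift complexes in Subsection~\ref{cov}. The two
are combined in Subsection~\ref{comb}, and the main theorem follows in
Subsection~\ref{final}.

\subsection{Derived Morita theory}\label{mor}

For a small $k$-category $A$, write $\per A=K^b(\operatorname{proj}A)$. A
\emph{tilting family} in a thick subcategory $\mathcal E\subset\per A$ is a set
$\cT$ of pairwise nonisomorphic objects with local endomorphism rings which
generates $\mathcal E$ as a thick subcategory and satisfies $\Hom(X,Y[n])=0$ for
all $X,Y\in\cT$ and $n\neq0$. We regard $\cT$ as a full subcategory. The
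following facts are standard.
\begin{enumerate}
\item[(M1)] The inclusion of a tilting family extends to an equivalence
$\per\cT\simeq\mathcal E$ (\cite[Section 9]{K1}, \cite[Theorem 3.8]{K2}). In
particular, $\cT$ gives a basis of $K_0(\mathcal E)$.
\item[(M2)] A set of objects generates $\per A$ as a thick subcategory if and
only if every complex of $A$-modules that is right orthogonal to all their
shifts is acyclic \cite[Section 5.3]{K1}.
\item[(M3)] Finite dimensional bound quiver algebras $A,A'$ satisfy
$\Db(A)\simeq\Db(A')$ if and only if $\per A$ has a tilting family isomorphic to
$A'$ \cite{Ric}.
\end{enumerate}

\subsection{Noncrossing trees in type $A$}\label{typeA}

Let $\Omega\subset\partial\wt S$ be the vertex set of a lifted spine, ordered by
means of some fixed end. Let $L$ be the $k$-linear category of this ordered set:
$L(x,y)$ is $k$ for $x\leq y$ and $0$ otherwise. For $x<y$ put
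\[
C_{xy}=(P_x\longrightarrow P_y),\qquad\text{in degrees $-1$ and $0$.}
\]
An object of $\per L$ involves only finitely many points, so it comes from a
linearly oriented quiver of type $A$. It is therefore a sum of shifts of objects
$P_x$ and $C_{xy}$ \cite[Section I.5]{Hap}. Let $\cK$ be the thick subcategory
of complexes that become acyclic when every $P_x$ is replaced by $k$. Its
indecomposable objects are the $C_{xy}[n]$. Such an object $X$ is determined by
its \emph{chord} $\{x,y\}$ and its \emph{heights} $h_X(x)$ and
$h_X(y)=h_X(x)+1$, which are the degrees in which $P_x$ and $P_y$ sit.

Writing out chain maps and homotopies gives
\[
\Hom(C_{xy},C_{uv}[n])=
\begin{cases}
k&\text{if $n=0$ and $x\leq u<y\leq v$,}\\
k&\text{if $n=1$ and $u<x\leq v<y$,}\\
0&\text{otherwise.}
\end{cases}
\]
For indecomposable $X$ and $Y$, this says the following.
\begin{enumerate}
\item[(H1)] If the chords neither cross nor share an endpoint, there are no
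nonzero morphisms between shifts of $X$ and $Y$.
\item[(H2)] If the chords cross, then $\Hom(X,Y[n])$ and $\Hom(Y,X[1-n])$ are
both nonzero for some $n$.
\item[(H3)] Suppose that the chords share an endpoint $z$, and that the chord of
$X$ equals or precedes that of $Y$ at $z$. Then $\Hom(X,Y[n])$ is nonzero only
for $n=h_Y(z)-h_X(z)$, and is then spanned by a chain map that is the identity
on $P_z$. If the chords differ, then $\Hom(Y,X[n])=0$ for all $n$.
\end{enumerate}
For $x<y<z$ the octahedral axiom gives a triangle
\begin{equation}\label{tri}
C_{xy}\longrightarrow C_{xz}\longrightarrow C_{yz}\longrightarrow C_{xy}[1].
\end{equation}
Hence $[C_{xy}]\mapsto e_y-e_x$ identifies $K_0(\cK)$ with the vectors of sum
zero in $\bigoplus_{x\in\Omega}\mathbb Ze_x$.

Let $\Theta$ be a tree of noncrossing chords with vertex set $\Omega$, and let
$h$ be a height function on it. Denote by $\cT(\Theta,h)$ the family of
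indecomposable objects whose chords are the edges of $\Theta$ and whose heights
are given by $h$. If $\Theta$ is locally finite, define $Q(\Theta)$ and
$A(\Theta)$ as for a spine.

\begin{lemma}\label{trees}
Up to isomorphism, the tilting families in $\cK$ are exactly the families
$\cT(\Theta,h)$. If $\Theta$ is locally finite, any choice of nonzero morphisms
for the arrows of $Q(\Theta)$ defines an isomorphism
$A(\Theta)\cong\cT(\Theta,h)$.
\end{lemma}

\begin{proof}
A tilting family gives a basis of $K_0(\cK)$, so its chords are distinct and
form a tree with vertex set $\Omega$. They do not cross by (H2), and the heights
agree at each vertex by (H3).

Conversely, $\cT(\Theta,h)$ has no morphisms of nonzero degree, by (H1) and
(H3). It generates every $C_{xy}$, by \eqref{tri} and induction on the distance
from $x$ to $y$ in $\Theta$.

By (H1) and (H3), its morphism spaces have the same dimensions as those of
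$A(\Theta)$. A path turning around a vertex $z$ gives a chain map that is
invertible on $P_z$. This map is not null-homotopic, since the differentials are
radical. A path of length two that changes vertex joins two edges with no common
endpoint, because $\Theta$ is a tree, so it gives zero by (H1). This proves the
last assertion.
\end{proof}

\subsection{Lifting rigid complexes}\label{cov}

Fix a spine $\Gamma$, and put $A=A(\Gamma)$ and $\wt A=A(\wt\Gamma)$. The quiver
$\wt Q=Q(\wt\Gamma)$ is a tree, since it arises from the tree $\wt\Gamma$ by
linking the edges at each vertex into a chain. So $\wt Q$ is the universal cover
of $Q=Q(\Gamma)$, with group $G$.

The push-down functor $F$ from $\wt A$-modules to $A$-modules is given by
$(FY)_i=\bigoplus_{j\mapsto i}Y_j$. It is exact, commutes with radicals, and
sends $P_j$ to $P_i$ when $j\mapsto i$. It therefore preserves projective
covers, and a finite dimensional module $Y$ is projective whenever $FY$ is. For
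$X\in\per\wt A$ and any complex $Y$ we have, compatibly with composition,
\begin{equation}\label{hom}
\Hom(FX,FY)=\bigoplus_{g\in G}\Hom(gX,Y).
\end{equation}
Indeed, for $X=P_j$ this is the definition of $F$, and the general case follows
by forming Hom complexes.

\begin{lemma}\label{lift}
If $X\in\per A$ and $\Hom(X,X[1])=0$, then $X\cong F\wt X$ for some
$\wt X\in\per\wt A$.
\end{lemma}

\begin{proof}
View $X$ as a family of finite dimensional complexes of vector spaces $X_i$,
with a chain map $X_b$ for each arrow $b$ of $Q$. A \emph{splitting} of $X$ is a
decomposition of each $X_i$ into a direct sum of nonzero subcomplexes, called
\emph{blocks}, such that the block matrix of each $X_b$ has at most one nonzero
entry in each row and in each column. The nonzero $X_i$ themselves form a
splitting, and no splitting has more than $\dim_kX$ blocks. Choose one with as
many blocks as possible. Let $R$ be the graph whose vertices are the blocks and
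whose edges are the nonzero entries $\phi:X_u\to X_v$. It comes with a map to
$Q$. We claim that $R$ is a forest.

Fix an edge $\phi_0$. Put $\delta_{\phi_0}=1$, and $\delta_\phi=0$ for the other
edges. On $X\otimes k[t]/(t^2)$, multiply each entry $\phi$ by $1+\delta_\phi t$.
The relations of $A$ still hold, because they are paths and each entry of the
matrix of a path is a single product of entries. We obtain an extension of $X$
by $X$ in the category of complexes of $A$-modules. It splits in each degree, as
$X$ has projective terms, so it is classified by an element of
$\Hom(X,X[1])=0$. Hence it has a section $x\mapsto x+t\nabla x$, where $\nabla$
is a chain endomorphism of each $X_i$.

Let $\nabla_u$ be the diagonal entries of $\nabla$. The section commutes with
the arrows, and each $\phi$ is alone in its row and column. Thus
\[
\nabla_v\,\phi-\phi\,\nabla_u=\delta_\phi\,\phi
\qquad\text{for every edge }\phi:X_u\to X_v.
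\]
So $\phi$ maps the generalized $\lambda$-eigenspace of $\nabla_u$ into the
generalized $(\lambda+\delta_\phi)$-eigenspace of $\nabla_v$. These eigenspaces
are subcomplexes, and they form a new splitting. By maximality, each $\nabla_u$
has a single eigenvalue $\lambda_u$, and $\lambda_v-\lambda_u=\delta_\phi$ for
every edge. Summing around a cycle through $\phi_0$ would give $0=\pm1$. This
proves the claim.

Being a forest, $R$ lifts to $\wt Q$. Place each block and each entry at its
image in $\wt Q$. This gives a complex $\wt X$ of representations of $\wt Q$
with $F\wt X=X$. The relations of $\wt A$ hold on $\wt X$ and its terms are
projective, because the same is true after applying $F$.
\end{proof}

\subsection{Tilting families and spines}\label{comb}

\begin{proposition}\label{tilt}
Up to isomorphism of categories, the tilting families in $\per A(\Gamma)$ are
exactly the $A(\Gamma')$, where $\Gamma'$ runs over the spines with the same
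vertices as $\Gamma$ and with $w_{\Gamma'}=w_\Gamma$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the vertex set of $\wt\Gamma$, and let $h$ be a height function
on $\wt\Gamma$. By Lemma~\ref{trees} and (M1) we may identify $\per\wt A$ with
$\cK$, so that the projective $P_\alpha$ of an edge $\alpha$ has chord $\alpha$
and heights $h$. In this way $G$ acts on $\cK$.

\smallskip
\emph{Step 1: the action of $G$.} We show that if $X$ has chord $\{x,y\}$, then
$gX$ has chord $\{gx,gy\}$, and
\begin{equation}\label{act}
h_{gX}(gz)-h(gz)=h_X(z)-h(z)\qquad\text{for }z\in\{x,y\}.
\end{equation}
The class of $X$ in $K_0(\cK)\otimes\mathbb Z/2$ is $e_x+e_y$. On this group $g$
acts by $e_z\mapsto e_{gz}$, since it does so on the basis formed by the
$P_\alpha$. This determines the chord of $gX$. Next take an edge $\alpha$ of
$\wt\Gamma$ at $z$. By (H3), $h_X(z)-h(z)$ is the unique $n$ for which there is
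a nonzero morphism between $P_\alpha$ and $X[n]$, in one direction or the other.
Applying $g$ gives \eqref{act}.

Consequently, $\cT(\Theta,h')$ is $G$-stable up to isomorphism if and only if
both $\Theta$ and $h'-h$ are $G$-invariant. When $\Theta=\wt\Gamma'$ for a spine
$\Gamma'$, Lemma~\ref{diff}(a) says that this holds if and only if
$w_{\Gamma'}=w_\Gamma$.

\smallskip
\emph{Step 2: from a spine to a tilting family.} Let $\Gamma'$ be as in the
statement, so that $\cT=\cT(\wt\Gamma',h')$ is $G$-stable. The group $G$ acts
freely on chords, since it is torsion-free and acts freely on points. We may
therefore choose the members of $\cT$, and the morphisms in Lemma~\ref{trees},
equivariantly. Push down one member from each orbit. By \eqref{hom}, these
objects have no morphisms of nonzero degree and form a category isomorphic to
$A(\wt\Gamma')/G=A(\Gamma')$. They generate $\per A$, because $\cT$ generates
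$\per\wt A$ and every $P_i$ is a push-down.

\smallskip
\emph{Step 3: from a tilting family to a spine.} Let $T_1,\dots,T_q$ be a
tilting family in $\per A$. By Lemma~\ref{lift} we have $T_i\cong FX_i$, and
$X_i$ is indecomposable since $T_i$ is. The objects $gX_i$ are pairwise
nonisomorphic, because the $T_i$ are and $G$ acts freely on chords. By
\eqref{hom} they have no morphisms of nonzero degree. If a complex $Y$ is right
orthogonal to all their shifts, then $FY$ is right orthogonal to all shifts of
the $T_i$, again by \eqref{hom}. Then $FY$ is acyclic, and so is $Y$. By (M2)
the $gX_i$ form a tilting family.

By Lemma~\ref{trees} this family is some $\cT(\Theta,h')$. The tree $\Theta$ is
$G$-invariant with $q$ orbits of edges, so $\Gamma'=\Theta/G$ is a spine with
the same vertices as $\Gamma$. Step 1 gives $w_{\Gamma'}=w_\Gamma$, and Step 2
identifies the category of the $T_i$ with $A(\Gamma')$.
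\end{proof}

\begin{corollary}\label{spines}
Let $\Gamma,\Gamma'$ be spines with vertex sets $V,V'$. Then
$\Db(A(\Gamma))\simeq\Db(A(\Gamma'))$ if and only if some orientation preserving
homeomorphism $\Phi$ of $S$ satisfies $\Phi(V)=V'$ and
$w_{\Phi^{-1}(\Gamma')}=w_\Gamma$.
\end{corollary}

\begin{proof}
By (M3) and Proposition~\ref{tilt}, the algebras are derived equivalent if and
only if $A(\Gamma')\cong A(\Gamma'')$ for a spine $\Gamma''$ with vertex set $V$
and $w_{\Gamma''}=w_\Gamma$. By Lemma~\ref{iso}, such an isomorphism exists if
and only if $\Gamma''=\Phi^{-1}(\Gamma')$ for some orientation preserving
$\Phi$.
\end{proof}

\subsection{Proof of the main theorem}\label{final}

\begin{theorem}
Let $\Lambda=\Lambda(\Delta,d)$ and $\Lambda'=\Lambda(\Delta',d')$ be surface
algebras of $(S,M)$, where $S$ is not a disc. Let $\epsilon$ be a system of
simple closed curves generating $\pi_1(S)$. The following are equivalent.
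\begin{enumerate}
\item $\Db(\Lambda)\simeq\Db(\Lambda')$.
\item Some orientation preserving homeomorphism $\Phi$ of $S$ satisfies
$\Phi(M)=M$ and
\begin{equation}\label{eq}
w^\epsilon(\Delta,d)=w^{\Phi(\epsilon)}(\Delta',d').
\end{equation}
\end{enumerate}
By transport of structure, the right hand side of \eqref{eq} equals
$w^\epsilon(\Phi^{-1}(\Delta'),d'\circ\Phi)$.
\end{theorem}

\begin{proof}
Let $\Gamma,\Gamma'$ be the spines given by Proposition~\ref{open}, with vertex
sets $V,V'$. Let $\Phi$ be any orientation preserving homeomorphism of $S$. By
Proposition~\ref{open}(b), equation \eqref{eq} says that $w_\Gamma$ and
$w_{\Phi^{-1}(\Gamma')}$ agree on $\epsilon$. By Lemma~\ref{diff}(b) this is
equivalent to $w_\Gamma=w_{\Phi^{-1}(\Gamma')}$. So, by
Corollary~\ref{spines}, statement (1) holds if and only if some $\Phi$ satisfies
\eqref{eq} and $\Phi(V)=V'$.

Suppose that $\Phi$ satisfies \eqref{eq}. Since $\Phi(c_B)$ is isotopic to
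$c_{\Phi(B)}$, Proposition~\ref{open}(c) gives
\[
|V\cap B|-|M\cap B|=|V'\cap\Phi(B)|-|M\cap\Phi(B)|
\]
for every boundary component $B$. Thus $\Phi$ matches the numbers of points of
$V$ and $V'$ on all components if and only if it preserves the numbers of points
of $M$. In other words, $\Phi$ can be isotoped near $\partial S$ to take $V$ to
$V'$ if and only if it can be so isotoped to take $M$ to $M$. Such isotopies do
not affect \eqref{eq}. Hence (1) and (2) are equivalent.
\end{proof}

\begin{remark}
Corollary~\ref{spines} makes no assumption on the global dimension, and its
proof is unchanged if the two spines lie in different surfaces. Every connected
finite dimensional gentle algebra is the algebra of a spine of some surface
\cite{OPS}. So, for surfaces other than the disc, the same argument gives a form
of the classification in \cite{APS,Opp}.
\end{remark}

\begin{thebibliography}{ABCP}

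\bibitem[Am]{Am} C. Amiot, \emph{Cluster categories for algebras of global
dimension 2 and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009).

\bibitem[AG]{AG} C. Amiot and Y. Grimeland, \emph{Derived invariants for surface
algebras}, J. Pure Appl. Algebra \textbf{220} (2016); arXiv:1411.0383.

\bibitem[AO]{AO} C. Amiot and S. Oppermann, \emph{Cluster equivalence and graded
derived equivalence}, Doc. Math. \textbf{19} (2014).

\bibitem[APS]{APS} C. Amiot, P.-G. Plamondon and S. Schroll, \emph{A complete
derived invariant for gentle algebras via winding numbers and Arf invariants},
Selecta Math. \textbf{29} (2023); arXiv:1904.02555.

\bibitem[Ara]{Ara} T. Araya, \emph{Exceptional sequences over path algebras of
type $A_n$ and non-crossing spanning trees}, Algebr. Represent. Theory
\textbf{16} (2013).

\bibitem[ALP]{ALP} K. K. Arnesen, R. Laking and D. Pauksztello, \emph{Morphisms
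between indecomposable complexes in the bounded derived category of a gentle
algebra}, J. Algebra \textbf{467} (2016).

\bibitem[Asa]{Asa} H. Asashiba, \emph{A generalization of Gabriel's Galois
covering functors and derived equivalences}, J. Algebra \textbf{334} (2011);
arXiv:0807.4706.

\bibitem[ABCP]{ABCP} I. Assem, T. Br\"ustle, G. Charbonneau-Jodoin and P.-G.
Plamondon, \emph{Gentle algebras arising from surface triangulations}, Algebra
Number Theory \textbf{4} (2010).

\bibitem[BM]{BM} V. Bekkert and H. A. Merklen, \emph{Indecomposables in derived
categories of gentle algebras}, Algebr. Represent. Theory \textbf{6} (2003).

\bibitem[BGM]{BGM} A. E. Black, J. E. Gordon and R. Maresca, \emph{Enumerating
iterated tilted algebras in type $A$}, arXiv:2608.08222.

\bibitem[BZ]{BZ} T. Br\"ustle and J. Zhang, \emph{On the cluster category of a
marked surface without punctures}, Algebra Number Theory \textbf{5} (2011).

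\bibitem[CX]{CX} P. Chen and B. Xing, \emph{Stable equivalence of quadratic
monomial algebras}, arXiv:2611.05889.

\bibitem[DS]{DS} L. David-Roesler and R. Schiffler, \emph{Algebras from surfaces
without punctures}, J. Algebra \textbf{350} (2012); arXiv:1103.4357.

\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat
surfaces and stability structures}, Publ. Math. IH\'ES \textbf{126} (2017).

\bibitem[Hap]{Hap} D. Happel, \emph{Triangulated categories in the
representation theory of finite dimensional algebras}, London Math. Soc. Lecture
Note Ser. 119, Cambridge Univ. Press, 1988.

\bibitem[K1]{K1} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole
Norm. Sup. \textbf{27} (1994).

\bibitem[K2]{K2} B. Keller, \emph{On differential graded categories}, Proc. ICM
Madrid, Vol. II, Eur. Math. Soc., 2006.

\bibitem[LP]{LP} Y. Lekili and A. Polishchuk, \emph{Derived equivalences of
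gentle algebras via Fukaya categories}, Math. Ann. \textbf{376} (2020);
arXiv:1801.06370.

\bibitem[LM]{LM} P. Le Meur, \emph{Topological invariants of piecewise
hereditary algebras}, Trans. Amer. Math. Soc. \textbf{363} (2011);
arXiv:math/0702457.

\bibitem[Opp]{Opp} S. Opper, \emph{On auto-equivalences and complete derived
invariants of gentle algebras}, arXiv:1904.04859.

\bibitem[OPS]{OPS} S. Opper, P.-G. Plamondon and S. Schroll, \emph{A geometric
model for the derived category of gentle algebras}, arXiv:1801.09659.

\bibitem[PPW]{PPW} C. Paquette, D. Prasad and D. Wehlau, \emph{Galois coverings,
$\tau$-rigidity and mutations}, arXiv:2410.21592.

\bibitem[Ric]{Ric} J. Rickard, \emph{Morita theory for derived categories},
J. London Math. Soc. (2) \textbf{39} (1989).

\end{thebibliography}

\end{document}
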